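\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryA}{Corollary A}
\newtheorem*{CorollaryB}{Corollary B}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
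\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong solidity of free Bogoljubov crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the free Bogoljubov crossed product of an orthogonal representation $\pi$ of a countable group $G$. For amenable $G$, we prove that $M$ is strongly solid if and only if it is solid, if and only if $\pi$ has no rigid subspace of dimension two. For $G = \Z$ this was conjectured by Raum. The criterion extends to tempered representations of all groups $G$ for which $L(G)$ is strongly solid. With no assumption on $G$ or $\pi$, we prove that $M$ is strongly solid if and only if $M$ is solid and $L(G)$ is strongly solid.
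\end{abstract}

\maketitle

\section{Introduction}

A tracial von Neumann algebra is {\em solid} if its diffuse subalgebras have amenable relative commutants. It is {\em strongly solid} if the normalizer of each diffuse amenable subalgebra generates an amenable algebra. Ozawa \cite{Oz04} established the first property for hyperbolic group factors, and Ozawa and Popa \cite{OP10} established the second for the free group factors.

Houdayer and Shlyakhtenko \cite{HS11} found strongly solid factors of another kind. An orthogonal representation $\pi : G \to \mathcal{O}(H_\R)$ of a countable group induces an action of $G$ on Voiculescu's algebra $\Gamma(H_\R)''$, and hence a {\em free Bogoljubov crossed product}
\begin{equation*}
M = \Gamma(H_\R, G, \pi)'' = \Gamma(H_\R)'' \rtimes G.
\end{equation*}
They showed that $M$ is strongly solid when $G = \Z$ and $\pi$ is mixing. Their proof also covers mixing representations of amenable groups which give outer actions. Houdayer \cite{Ho14} extended the underlying dichotomy for normalizers to all groups. Krogager and Vaes \cite{KV19} extended it to operator-valued semicircular systems, and deduced strong solidity for mixing bimodules over amenable algebras. Related results in type ${\rm III}$ can be found in \cite{HT18, KW26}.

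Mixing is not necessary: Raum \cite{Ra14} proved strong solidity for the sum of a mixing and a one-dimensional representation of $\Z$. He also found an obstruction. Call $\xi \in H_\R$ {\em rigid} if $\pi_{g_n}\xi \to \xi$ for some sequence $g_n \to \infty$ in $G$, and call $\pi$ {\em mildly mixing} if it has no nonzero rigid vector. A {\em rigid plane} is a two-dimensional subspace of $H_\R$ whose vectors are all rigid along one sequence. For $G = \Z$, Raum showed that a rigid plane prevents solidity. He conjectured that solidity, strong solidity and the absence of rigid planes are equivalent. We prove this conjecture, for a much larger class of groups.

\begin{TheoremA}
Let $\pi : G \to \mathcal{O}(H_\R)$ be an orthogonal representation of a countable group such that some tensor power $\pi^{\otimes n}$, $n \geq 1$, is weakly contained in the regular representation. Then $M = \Gamma(H_\R, G, \pi)''$ is strongly solid (resp.\ solid) if and only if $L(G)$ is strongly solid (resp.\ solid) and $\pi$ has no rigid plane.

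In particular, if $G$ is amenable, the following are equivalent for every $\pi$:
\begin{enumerate}
\item $M$ is strongly solid.
\item $M$ is solid.
\item $\pi$ has no rigid plane.
\end{enumerate}
\end{TheoremA}

The criterion fails without the assumption on $\pi$, even for mixing representations of $\F_2$ (Example \ref{free}). The equivalence between solidity and strong solidity, however, needs no assumption beyond the obviously necessary one.

\begin{TheoremB}
Let $\pi : G \to \mathcal{O}(H_\R)$ be any orthogonal representation of any countable group. Then $M = \Gamma(H_\R, G, \pi)''$ is strongly solid if and only if $M$ is solid and $L(G)$ is strongly solid.
\end{TheoremB}

By \cite{CS13}, the condition on $L(G)$ holds for all i.c.c.\ hyperbolic groups. Outside the range of Theorem A, we do not have a criterion for solidity in terms of $\pi$ alone.

Both proofs start from the dichotomy of \cite{HS11, Ho14}: a diffuse amenable subalgebra $B \subset M$ either embeds into $L(G)$ inside $M$, or has a normalizer which is amenable relative to $L(G)$. In the first case and for mixing $\pi$, an argument of Popa \cite[Theorem 3.1]{Po06} moves the normalizer into $L(G)$. This cannot be done in our setting, and we use instead the flip of $H_\R \otimes H_\R$. The absence of rigid planes means that $\wedge^2 \pi$ is mildly mixing, and this forces all intertwiners of tensor length two to be symmetric. We deduce that, locally, the intertwiners of length one are multiples of a single semicircular element $s$. A corner of the normalizer then lies in an algebra which is generated by $s$ and by matrices over $L(G)$, and in which $s^2$ is central (Proposition \ref{structure}).

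In the second case, Popa's spectral gap argument \cite{Po07} is enough for Theorem A. For Theorem B we study the empirical distribution of the letters of a long word in the Fock space. If this distribution has a normal part, an amenable action of $G$ produces an amenable summand of the normalizer. If it is singular, we construct central sequences which contradict solidity.

For the integers, Theorem A takes the following form.

\begin{CorollaryA}
The algebra $\Gamma(H_\R, \Z, \pi)''$ is strongly solid if and only if $\pi$ is the direct sum of a mildly mixing representation and a representation of dimension at most one.
\end{CorollaryA}

The factor built from the Cantor measure was shown in \cite{HS11} to have no Cartan subalgebra and to differ from the interpolated free group factors. Its representation is not mixing, so the earlier strong solidity results do not apply to it.

\begin{CorollaryB}
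Let $\pi$ be the orthogonal representation of $\Z$ associated with the symmetric ternary Cantor measure. Then $\pi$ has no nonzero mixing subrepresentation, and the ${\rm II_1}$ factor $\Gamma(H_\R, \Z, \pi)''$ is strongly solid.
\end{CorollaryB}

Section \ref{prelim} collects the background. Section \ref{normalizers} deals with subalgebras that embed into $L(G)$. The theorems are proved in Section \ref{proofs} and the corollaries in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

Representations act on separable Hilbert spaces. Tracial von Neumann algebras other than ultrapowers have separable predual, and $\omega$ is a free ultrafilter on $\mathbf{N}$. We write $A^n = \Mat_n(\C) \otimes A$. A {\em morphism} is a normal, possibly non-unital, $\ast$-homomorphism.

\subsection{Popa's intertwining techniques}\label{intertwining}

Let $A \subset M$ and $B \subset qMq$ be tracial von Neumann algebras. We write $B \preceq_M A$ if there are a morphism $\theta : B \to A^n$ and a nonzero partial isometry $v \in \Mat_{1,n}(qM)$ with $bv = v\theta(b)$ for all $b \in B$. By \cite{Po06}, this fails exactly when there are unitaries $b_k \in B$ with $\|E_A(x b_k y)\|_2 \to 0$ for all $x, y \in M$.

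More generally, for a $B,A$-bimodule $\cK$ the following are equivalent (see \cite{PS12} and \cite[Proposition 2.3]{KV19}):
\begin{itemize}
\item there are no morphism $\theta : B \to A^n$ and nonzero $\xi \in \Mat_{1,n}(\cK)$ with $b\xi = \xi\theta(b)$ for all $b \in B$;
\item there are unitaries $b_k \in B$ with $\|\langle b_k \xi, \eta\rangle_A\|_2 \to 0$ for all right bounded vectors $\xi, \eta \in \cK$.
\end{itemize}
In this case $\cK$ is called {\em weakly mixing}. The second condition shows that $\cK \otimes_A \cK'$ is then weakly mixing for every $A,A$-bimodule $\cK'$.

Let $\theta : B \to A^n$ and $\theta' : B \to A^{n'}$ be morphisms and let $\cK$ be an $A,A$-bimodule. An {\em intertwiner in $\cK$ from $\theta$ to $\theta'$} is a matrix $\xi \in \Mat_{n,n'}(\cK)$ such that $\xi = \theta(1)\xi$ and $\theta(b)\xi = \xi\theta'(b)$ for all $b \in B$.

Following \cite{OP10}, $P \subset qMq$ is {\em amenable relative to $A$} if the basic construction $\langle M, e_A\rangle$ carries a $P$-central positive functional whose restriction to $M$ is $\tau(q\,\cdot)$.

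\subsection{Solidity and ultrapowers}

In the definitions of solidity and strong solidity we allow diffuse subalgebras of all corners $qMq$. For diffuse $M$ this changes nothing. To check solidity it is enough to consider abelian subalgebras, so strong solidity implies solidity. Both properties pass to subalgebras and corners. They also pass to matrix amplifications. Indeed, a solid algebra is a direct sum of an amenable algebra and of ${\rm II_1}$ factors, and for factors we refer to \cite[Proposition 5.2]{Ho10} and \cite[Section 5]{BHV18}.

The next lemma is essentially due to Popa \cite[Proposition 7]{Oz04}. We derive the form that we need from the fact that non-amenable solid factors do not have property Gamma \cite[Proposition 2]{Oz04}.

\begin{lem}\label{omega}
Let $M$ be solid and let $P \subset qMq$ have no amenable direct summand. Then $P' \cap (qMq)^\omega \subset M$.
\end{lem}

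\begin{proof}
By \cite[Lemma 2.7]{Io15}, $P' \cap (qMq)^\omega$ is the direct sum of an atomic algebra contained in $M$ and a diffuse algebra whose unit lies in $M$. Suppose that the latter is nonzero. By solidity, $P' \cap qMq$ is atomic. Cutting by one of its minimal projections, we may assume that $q = 1$, that $P' \cap M = \C$ and that $D = P' \cap M^\omega$ is diffuse. Fix a $\|\cdot\|_2$-dense sequence $(x_i)$ in the unit ball of $P$ and put
\begin{equation*}
\cU_l = \{u \in \cU(M) : \|[u, x_i]\|_2 < 2^{-l} \text{ for } i \leq l\}.
\end{equation*}

Assume first that $D$ is a factor. Let $C_1 \subset C_2 \subset \cdots$ be the algebras $C_k = \C^{2^k}$ with their uniform traces. Any two trace-preserving embeddings of $C_k$ into $D$ are conjugate in $D$. Arguing by contradiction, we find integers $l(1) < l(2) < \cdots$ such that any two trace-preserving embeddings $C_k \to M$ which map $\cU(C_k)$ into $\cU_{l(k)}$ are conjugate by an element of $\cU_k$. Choose such an embedding $\iota_k$ for each $k$, and then $v_k \in \cU_k$ with $\Ad(v_k) \circ \iota_{k+1}|_{C_k} = \iota_k$. Put $w_k = v_1 \cdots v_{k-1}$. The embeddings $\Ad(w_k) \circ \iota_k$ extend one another, and their ranges generate a diffuse algebra. This algebra commutes with the range of the embedding $P \ni x \mapsto \lim_k w_k x w_k^*$, which contradicts solidity.

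Assume now that $D$ is not a factor. The algebra $Q = D' \cap M$ contains $P$, so it is a non-amenable factor. For $y \in M$, let $y_0$ be the element of minimal $\|\cdot\|_2$-norm in
\begin{equation*}
\bigcap_l \overline{\operatorname{conv}}\{uyu^* : u \in \cU_l\}.
\end{equation*}
Since $\cU_{l+1}\cU_{l+1} \subset \cU_l$, this set is invariant under $E_M \circ \Ad(v)$ for $v \in \cU(D)$. Hence $E_M(vy_0v^*) = y_0$, and so $y_0 \in Q$. It follows that $\|y - E_Q(y)\|_2 \leq \sup_{u \in \cU_l}\|[u,y]\|_2$ for every $l$. Given $z = (z_n) \in \cZ(D)$, choose $u_n \in \cU_n$ with $\|z_n - E_Q(z_n)\|_2 \leq \|[u_n, z_n]\|_2 + 1/n$. Since $(u_n) \in D$ commutes with $z$, we get $z \in Q^\omega$. Thus $\C \neq \cZ(D) \subset Q' \cap Q^\omega$. So $Q$ has property Gamma, again a contradiction.
\end{proof}

\subsection{The free Gaussian functor}

Let $H$ be the complexification of $H_\R$, let $\cF = \C\Omega \oplus \bigoplus_{d \geq 1} H^{\otimes d}$ be its full Fock space and let $\ell(\xi)$ denote the left creation operators. The algebra $\Gamma(H_\R)'' \cong L(\F_{\dim H_\R})$ is the weakly closed span of the Wick words
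\begin{equation*}
W(\xi_1 \otimes \cdots \otimes \xi_d) = \sum_{i=0}^d \ell(\xi_1)\cdots\ell(\xi_i)\ell(\bar\xi_{i+1})^*\cdots\ell(\bar\xi_d)^*,
\end{equation*}
and $G$ acts on it through $\cF(\pi_g) = \bigoplus_d \pi_g^{\otimes d}$ (see \cite{VDN92, Ho14}). From now on,
\begin{equation*}
M = \Gamma(H_\R, G, \pi)'', \qquad A = L(G), \qquad E = E_A,
\end{equation*}
and $(u_g)$ are the canonical unitaries of $A$.

A unitary representation $(\rho, K)$ of $G$ gives an $A,A$-bimodule $K \otimes \ell^2(G)$, with $u_h(\eta \otimes \delta_g)u_{h'} = \rho_h\eta \otimes \delta_{hgh'}$. Identifying $W(w)u_g$ with $w \otimes \delta_g$, we have
\begin{equation*}
L^2(M) = \bigoplus_{d \geq 0} \cH_d, \qquad \cH_d = H^{\otimes d} \otimes \ell^2(G), \qquad \cH_d \otimes_A \cH_{d'} = \cH_{d+d'}.
\end{equation*}
Put $\cH = \cH_1$. Tensor products of vectors in these bimodules are taken over $A$. The Wick formula gives the following two facts, which also hold for matrices (see \cite[Section 3]{KV19}).

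\begin{itemize}
\item[(W1)] A vector $x \in \cH$ lies in $M$ if and only if $E(x^*x)$ and $E(xx^*)$ are bounded. For $x, y \in \cH \cap M$ and $\zeta \in \cH_d$, we have $x \cdot (y \otimes \zeta) = x \otimes y \otimes \zeta + E(xy)\zeta$.
\item[(W2)] The commutant of the right $A$-action on $\cH$ is $\cB_0 = \B(H) \ovt A$. We identify $\cH_2$ with $L^2(\cB_0, \Tr \otimes \tau)$ by sending $x \otimes y$ to the operator $\zeta \mapsto xE(y\zeta)$, and we write $\|\cdot\|_{\op}$ for the norm of $\cB_0$. Suppose that $h \in \cH_2$ satisfies $\|h\|_{\op} \leq C$ and $\|ah\|_2, \|ha\|_2 \leq C\|a\|_2$ for all $a \in A$. Then $h \in M$ and $\|h\|_\infty \leq 3C$, since each of the three terms of its Wick expansion has norm at most $C$.
\end{itemize}

Put $\widetilde M = \Gamma(H_\R \oplus H_\R, G, \pi \oplus \pi)''$ and view $M \subset \widetilde M$ through the first summand. The rotation of $H_\R \oplus H_\R$ by the angle $t$ induces an automorphism $\alpha_t$ of $\widetilde M$ which fixes $A$ pointwise. This is Popa's free malleable deformation. We use two known results: \cite[Theorem B]{Ho14}, which generalizes \cite[Theorem 3.5]{HS11}, and \cite[Lemma 4.3]{KV19}.

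\begin{theo}[\cite{Ho14, KV19}]\label{known}
Let $B \subset qMq$ be a von Neumann subalgebra with $B \npreceq_M A$.
\begin{enumerate}
\item If $B$ is amenable, then $\cN_{qMq}(B)''$ is amenable relative to $A$.
\item For $0 < t < 1$, we have $\alpha_t(B) \npreceq_{\widetilde M} M$.
\end{enumerate}
\end{theo}

\section{Normalizers of subalgebras of $L(G)$}\label{normalizers}

\subsection{Rigid vectors and intertwiners}

\begin{lem}\label{plane}
Assume that $\pi$ has no rigid plane.
\begin{enumerate}
\item Let $g_n \to \infty$. The space of all $\xi \in H$ for which $\{\pi_{g_n}\xi\}_n$ is relatively compact has the form $\C\xi_0$, with $\xi_0 \in H_\R$. This space contains the range of every finite rank projection $y$ such that $\pi_{g_n}y\pi_{g_n}^*$ converges in norm.
\item The representation $\wedge^2\pi$ is mildly mixing.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space is stable under complex conjugation. If it contained a real plane, then $\pi_{g_n}$ would converge on this plane along a subsequence. Choosing $m(n) \geq n$ with $g_{m(n)}^{-1}g_n \to \infty$, we would see that the plane is rigid. The last assertion is clear.

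(2) A nonzero rigid vector gives a nonzero real antisymmetric Hilbert--Schmidt operator $T$ with $\pi_{g_n}T\pi_{g_n}^* \to T$ for some $g_n \to \infty$. The top eigenprojection $y$ of $T^*T$ has finite even rank and satisfies $\pi_{g_n}y\pi_{g_n}^* \to y$. This contradicts (1).
\end{proof}

\begin{lem}\label{mild}
Let $(\rho, K)$ be a mildly mixing representation of $G$ and let $B$ be a diffuse tracial von Neumann algebra. Then every intertwiner in $K \otimes \ell^2(G)$ between morphisms defined on $B$ is zero.
\end{lem}

\begin{proof}
Suppose that $\xi$ is an intertwiner of norm one from $\theta$ to $\theta'$. For $T \in \B(K)$, the operator $T \otimes 1$ commutes with the right $A$-action. The operator $T^\flat : \eta \otimes \delta_g \mapsto \rho_gT\rho_g^*\eta \otimes \delta_g$ commutes with the left $A$-action. Choose finite rank projections $e_j \in \B(K)$, $j \geq 1$, such that
\begin{equation*}
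\|(e_j^\perp \otimes 1)\xi\|^2 + \|(e_j^\perp)^\flat\xi\|^2 \leq 4^{-j},
\end{equation*}
and put $f(\eta) = \sum_j 2^j\|e_j^\perp\eta\|^2$. Bounded subsets of $K$ on which $f$ is bounded are relatively compact.

Take unitaries $b_k \in B$ tending weakly to $0$, and put $\xi_k = \theta(b_k)\xi = \xi\theta'(b_k)$. Write the matrix entries of $\xi_k$ as $\sum_g \xi_k^{i}(g) \otimes \delta_g$, where $i$ runs through a finite set. The two expressions for $\xi_k$ give
\begin{equation*}
\sum_{i,g}\|\xi_k^i(g)\|^2 = 1, \qquad \sum_{i,g}\left(f(\xi_k^i(g)) + f(\rho_g^*\xi_k^i(g))\right) \leq 1.
\end{equation*}
For fixed $i$ and $g$, the sequence $\xi_k^i(g)$ is weakly null and relatively compact, so it tends to $0$ in norm. Hence the mass of $\xi_k$ leaves every finite subset of $G$. We therefore find $g_n \to \infty$ and unit vectors $\eta_n \in K$ with $f(\eta_n) + f(\rho_{g_n}^*\eta_n) \leq 2$. Along a subsequence, $\eta_n \to \eta$ and $\rho_{g_n}^*\eta_n \to \eta'$. Then $\rho_{g_n}\eta' \to \eta$, so the unit vector $\eta'$ is rigid along a suitable sequence $g_{m(n)}^{-1}g_n \to \infty$. This is a contradiction.
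\end{proof}

\subsection{The flip}

Let $\Sigma$ be the unitary on $\cH_2 = H \otimes H \otimes \ell^2(G)$ which exchanges the two copies of $H$. It is $A,A$-bimodular and commutes with the adjoint. We apply it entrywise to matrices. For matrices $x_1, \dots, x_4$ over $\cH \cap M$ of compatible sizes, put
\begin{equation*}
X(x_1,x_2,x_3,x_4) = (\Tr \otimes \tau)\left(\Sigma(x_1 \otimes x_2) \cdot (x_3 \otimes x_4)\right).
\end{equation*}

\begin{lem}\label{crossing}
We have $X(x_1,x_2,x_3,x_4) = X(x_2,x_3,x_4,x_1)$.
\end{lem}

\begin{proof}
It is enough to treat $1 \times 1$ matrices. Each side is $\|\cdot\|_2$-continuous in each variable when the other three are fixed in $\cH \cap M$. Approximating one variable at a time, we may assume that $x_i = W(\xi_i)u_{g_i}$ with $\xi_i \in H_\R$. Put $\xi_i' = \pi_{g_1\cdots g_{i-1}}\xi_i$. If $g_1g_2g_3g_4 \neq e$, both sides vanish. Otherwise the left side equals $\langle\xi_1',\xi_3'\rangle\langle\xi_2',\xi_4'\rangle$. The cyclic shift replaces $(\xi_1',\xi_2',\xi_3',\xi_4')$ by the image of $(\xi_2',\xi_3',\xi_4',\xi_1')$ under $\pi_{g_1}^{-1}$, which does not change this number.
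\end{proof}

\begin{lem}\label{ternary}
Assume that $\pi$ has no rigid plane. Let $B$ be diffuse and let $\theta_0, \dots, \theta_3$ be morphisms from $B$ to matrix algebras over $A$. For $i = 1,2,3$, let $x_i$ be an intertwiner from $\theta_{i-1}$ to $\theta_i$ with entries in $\cH \cap M$. Then
\begin{equation*}
E(x_1x_2)x_3 = x_1E(x_2x_3).
\end{equation*}
\end{lem}

\begin{proof}
The matrix $(1 - \Sigma)(x_1 \otimes x_2)$ is an intertwiner in $\wedge^2H \otimes \ell^2(G)$. By Lemmas \ref{plane} and \ref{mild}, it vanishes. So $x_1 \otimes x_2$ is $\Sigma$-invariant, and so is $x_2 \otimes x_3$. For every matrix $x_4$ over $\cH \cap M$ of the appropriate size, we get
\begin{align*}
X(x_1,x_2,x_3,x_4) &= (\Tr \otimes \tau)(x_1E(x_2x_3)x_4), \\
X(x_2,x_3,x_4,x_1) &= (\Tr \otimes \tau)(x_2E(x_3x_4)x_1) = (\Tr \otimes \tau)(E(x_1x_2)x_3x_4).
\end{align*}
Now apply Lemma \ref{crossing}.
\end{proof}

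\subsection{The key result}

\begin{prop}\label{structure}
Assume that $\pi$ has no rigid plane. Let $B \subset qMq$ be diffuse, with $B \preceq_M A$. Then there are
\begin{itemize}
\item a morphism $\vartheta : B \to A^k$ and a nonzero partial isometry $v \in \Mat_{1,k}(qM)$ with $bv = v\vartheta(b)$ for all $b \in B$,
\item a von Neumann algebra $R \subset M^k$ containing $\vartheta(B)$ and $v^*\cN_{qMq}(B)''v$,
\item an injective morphism $j : R \to A^{2k} \ovt L^\infty[0,2]$ with $j(\vartheta(B)) \subset A^{2k} \otimes 1$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\theta : B \to A^n$ and $v$ as in the definition of $B \preceq_M A$. We may assume that $\theta(1)$ is the support of $E(v^*v)$. For $u \in \cN_{qMq}(B)$, each homogeneous component of $v^*uv$ is an intertwiner from $\theta$ to $\theta \circ \Ad(u^*)$. Suppose that there is no nonzero intertwiner in $\cH$ from $\theta$ to any morphism. By Section \ref{intertwining}, there is then none in $\cH_d$ for any $d \geq 1$. So $v^*uv \in A^n$, and we can take $\vartheta = \theta$ and $R = A^n$.

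Assume therefore that $x$ is a nonzero intertwiner in $\cH$ from $\theta$ to some $\theta' : B \to A^{n'}$. The elements $E(xx^*)$ and $E(x^*x)$ commute with $\theta(B)$ and $\theta'(B)$ respectively. Cutting by their spectral projections and using (W1), we see that every intertwiner in $\cH$ is a limit of intertwiners with entries in $M$. So we may assume that $x$ has entries in $M$. Multiplying $x$ on the left by a function of $E(xx^*)$, we may also assume that $e = E(xx^*)$ is a projection. Put $f = E(x^*x)$. Lemma \ref{ternary} gives $x = ex = xf$, so $f$ is a projection too. Set $k = n + n'$ and
\begin{equation*}
s = \begin{pmatrix} 0 & x \\ x^* & 0 \end{pmatrix}, \qquad r = e \oplus f, \qquad \vartheta(b) = \theta(b)e \oplus \theta'(b)f.
\end{equation*}
Then $s$ is a selfadjoint intertwiner from $\vartheta$ to $\vartheta$, and $E(s^2) = r = \vartheta(1)$. Since $0 \neq e \leq \theta(1)$, we have $ve \neq 0$. We replace $v$ by the polar part of the row $(ve, 0)$, so that $bv = v\vartheta(b)$.

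\begin{claim}\label{powers}
Every intertwiner in $\cH_d$ from $\vartheta$ to a morphism $\theta''$ has the form $s^{\otimes d}a$, where $a$ is an intertwiner in $L^2(A)$ from $\vartheta$ to $\theta''$.
\end{claim}

\begin{proof}[Proof of Claim $\ref{powers}$]
Let $y$ be an intertwiner in $\cH$ from $\vartheta$ to some morphism, with entries in $M$. Lemma \ref{ternary} gives $y = E(s^2)y = sE(sy)$. View $r\cH^{\oplus k}$ as a $B,A$-bimodule through $\vartheta$. The map $a \mapsto sa$ embeds $rL^2(A)^{\oplus k}$ isometrically as a sub-bimodule. By what we just saw and by density, its orthogonal complement $\cK$ is weakly mixing. Now
\begin{equation*}
r\cH_d^{\oplus k} = \left(s \otimes r\cH_{d-1}^{\oplus k}\right) \oplus \left(\cK \otimes_A \cH_{d-1}\right),
\end{equation*}
and the second summand is weakly mixing. So every intertwiner in $\cH_d$ from $\vartheta$ to $\theta''$ equals $s \otimes \zeta$ for such an intertwiner $\zeta$ in $\cH_{d-1}$. The claim follows by induction.
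\end{proof}

Define
\begin{equation*}
D = \{a \in rA^kr : as \in sA^k \text{ and } a^*s \in sA^k\}, \qquad R = (D \cup \{s\})'' \subset rM^kr.
\end{equation*}
Then $D$ is a von Neumann algebra containing $\vartheta(B)$. For $a \in D$ we have $as = s\gamma(a)$, where $\gamma(a) = E(sas)$. Taking adjoints in $a^*s = s\gamma(a^*)$ gives $sa = \gamma(a)s$. It follows that $\gamma$ is a trace-preserving automorphism of $D$ with $\gamma^2 = \operatorname{id}$. By (W1), $s \cdot s^{\otimes d} = s^{\otimes(d+1)} + s^{\otimes(d-1)}$. Hence $s^{\otimes d}$ is a polynomial in $s$, and $E(s^d) = m_dr$, where $m_d$ is the $d$-th moment of the standard semicircle law. Equip $[0,2]$ with the quarter-circle law. The formulas
\begin{equation*}
j(a) = \begin{pmatrix} a & 0 \\ 0 & \gamma(a) \end{pmatrix} \otimes 1, \qquad j(s) = \begin{pmatrix} 0 & r \\ r & 0 \end{pmatrix} \otimes \operatorname{id}_{[0,2]}
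\end{equation*}
respect the relation $as = s\gamma(a)$ and preserve the normalized traces of the elements $as^d$. They therefore define an injective morphism on $R$.

Finally, let $u \in \cN_{qMq}(B)$. By Claim \ref{powers}, $v^*uv = \sum_d s^{\otimes d}a_d$, where each $a_d$ is an intertwiner in $L^2(A)$ from $\vartheta$ to $\vartheta \circ \Ad(u^*)$. Since $|a_d|$ commutes with $\vartheta(B)$, $a_d$ is a limit of bounded intertwiners $a$ of the same kind. For such an $a$, both $as$ and $a^*s$ are intertwiners in $\cH$ starting at $\vartheta$, so $a \in D$. Thus $v^*uv \in L^2(R)$, and hence $v^*uv \in R$.
\end{proof}

\begin{theo}\label{key}
Assume that $\pi$ has no rigid plane. Let $B \subset qMq$ be diffuse, with $B \preceq_M A$.
\begin{enumerate}
\item If $A$ is strongly solid and $B$ is amenable, then $P = \cN_{qMq}(B)''$ has a nonzero amenable direct summand.
\item If $A$ is solid and $B$ is abelian, then $P = B' \cap qMq$ has a nonzero amenable direct summand.
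\end{enumerate}
\end{theo}

\begin{proof}
Take $\vartheta, v, R, j$ from Proposition \ref{structure}. In both cases $B \subset P$ and $vv^* \in B' \cap qMq \subset P$. Choose a nonzero projection $z \in \cZ(P)$ and partial isometries $w_1, \dots, w_l \in P$ such that $w_1 = zvv^*$, $w_i^*w_i \leq vv^*$ and $\sum_i w_iw_i^* = z$. Then
\begin{equation*}
\iota : Pz \to A^{2kl} \ovt L^\infty[0,2], \qquad \iota(y) = \left(j(v^*w_i^*yw_{i'}v)\right)_{i,i'}
\end{equation*}
is an injective morphism. Disintegrating $\iota(Bz) \subset \iota(Pz)$ over $[0,2]$ gives fields of algebras $B_t \subset P_t \subset A^{2kl}$. For almost every $t$, in case (1) the algebra $B_t$ is amenable and regular in $P_t$, and in case (2) it is central in $P_t$.

Let $c_t$ be the unit of the diffuse part of $B_t$. It is central in $P_t$. Since $A^{2kl}$ is strongly solid in case (1) and solid in case (2), $P_tc_t$ is amenable. The projection $p_t = \iota(w_1)(t)$ commutes with $B_t$. Moreover $\iota(bw_1) = (e_{11} \otimes j(\vartheta(b)))\iota(w_1)$, and $j(\vartheta(b))$ does not depend on $t$. So $B_tp_t$ is the image of $B$ under a morphism, which implies $p_t \leq c_t$. Thus $p_tP_tp_t$ is amenable for almost every $t$, and so the nonzero corner $w_1Pw_1$ is amenable.
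\end{proof}

\begin{cor}\label{reduction}
Assume that $\pi$ has no rigid plane, that $A$ is strongly solid (resp.\ solid) and that $M$ is not. Then there is a nonzero von Neumann subalgebra $P \subset qMq$ without amenable direct summand such that $P$ is amenable relative to $A$ and $P \npreceq_M A$.
\end{cor}

\begin{proof}
There is a diffuse amenable (resp.\ abelian) $B \subset qMq$ such that $P = \cN_{qMq}(B)''$ (resp.\ $P = B' \cap qMq$) is not amenable. Let $z \in \cZ(P)$ be the unit of the part of $P$ without amenable summand. After replacing $B$ by $Bz$, the new algebra $P$ contains $Pz$ unitally, so it has no amenable summand. By Theorem \ref{key}, $B \npreceq_M A$. Hence $P \npreceq_M A$, and Theorem \ref{known}(1) applies.
\end{proof}

\section{Proof of Theorems A and B}\label{proofs}

Throughout this section, $P \subset qMq$ denotes a nonzero subalgebra which is amenable relative to $A$ and satisfies $P \npreceq_M A$. A positive functional on a $\mathrm{C}^*$-algebra containing $M$ is {\em admissible} if it is $P$-central and restricts to $\tau(q\,\cdot)$ on $M$. Such a functional is also central for $P_1 = P + \C(1-q)$.

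\subsection{Central functionals on long words}

For a unitary representation $(\rho, K)$ of $G$, the commutant of the right $A$-action on $L^2(M) \otimes_A (K \otimes \ell^2(G))$ is
\begin{equation*}
\cB_\rho = \B(\cF \otimes K) \ovt A.
\end{equation*}
It contains $M$, with $\Gamma(H_\R)''$ acting on $\cF$ and $u_g$ acting as $\cF(\pi_g) \otimes \rho_g \otimes u_g$. Let $\rho_k$ be the natural representation of $G$ on $\cG_k = (H \otimes \cF)^{\otimes k}$. Let $Q_k$ be the projection of $L^2(\widetilde M)$ onto the words having exactly $k$ letters in the second copy of $H$. Its range is $\cF \otimes \cG_k \otimes \ell^2(G)$, it commutes with $M$, and $Q_k\langle\widetilde M, e_A\rangle Q_k = \cB_{\rho_k}$. Put $\cD = \prod_{k \geq 1}\cB_{\rho_k}$.

\begin{lem}\label{long}
There is an admissible functional $\widetilde\varphi$ on $\cD$ which vanishes on the ideal of sequences tending to $0$ in norm.
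\end{lem}

\begin{proof}
Let $\varphi$ be an admissible functional on $\langle M, e_A\rangle$. For $0 < t < 1$, let $V_t : L^2(M) \to L^2(\widetilde M)$ be the isometry induced by $\alpha_t$, and put $\varphi_t(T) = \varphi(V_t^*TV_t)$ for $T \in \langle\widetilde M, e_A\rangle$. Then $\varphi_t$ is $\alpha_t(P)$-central and restricts to $\tau(\alpha_t(q)\,\cdot)$ on $\widetilde M$.

By Theorem \ref{known}(2), for any $m$ and $\eps > 0$ there are unitaries $v_1, \dots, v_m \in \alpha_t(P)$ with $\|E_M(v_i^*v_j)\|_2 \leq \eps$ for $i \neq j$. Put $S = \sum_i v_iQ_0v_i^*$. Since $Q_0yQ_0 = E_M(y)Q_0$ for $y \in \widetilde M$, the Cauchy--Schwarz inequality gives
\begin{equation*}
m^2\varphi_t(Q_0)^2 = \varphi_t(S)^2 \leq \varphi_t(S^2) \leq m + m^2\eps.
\end{equation*}
Hence $\varphi_t(Q_0) = 0$. If $\Pi_d$ denotes the projection onto $\cH_d$, then
\begin{equation*}
V_t^*Q_kV_t = \sum_{d \geq k}\binom{d}{k}(\sin t)^{2k}(\cos t)^{2(d-k)}\,\Pi_d.
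\end{equation*}
The case $k = 0$ shows that $\varphi(\Pi_d) = 0$ for all $d$. The coefficients tend to $0$ as $d \to \infty$, so $\varphi_t(Q_k) = 0$ for all $k$. Finally,
\begin{equation*}
|\varphi_t(xT - Tx)| \leq 2\|x - \alpha_t(x)\|_2\|T\| \qquad (x \in P).
\end{equation*}
We take for $\widetilde\varphi$ the restriction to $\cD$ of a weak$^*$ cluster point of $\varphi_t$ as $t \to 0$.
\end{proof}

\subsection{Proof of Theorem A}

Suppose that $K \subset H_\R$ is a plane which is rigid along $(g_n)$. Then $(u_{g_n}) \in M^\omega \setminus M$ commutes with $\Gamma(K)'' \cong L(\F_2)$. By Lemma \ref{omega}, $M$ is not solid. Since $A \subset M$, this shows that the conditions of Theorem A are necessary, for every $G$ and $\pi$.

Conversely, by Corollary \ref{reduction} it is enough to show that $P$ is amenable. Suppose that $\pi^{\otimes n}$ is weakly contained in the regular representation. By Fell's absorption principle, so is $\rho_k$ for $k \geq n$. Then $\cG_k \otimes \ell^2(G)$ is weakly contained in the coarse $A,A$-bimodule, and $L^2(M) \otimes_A (\cG_k \otimes \ell^2(G))$ is weakly contained in the coarse $M,A$-bimodule. As in \cite[Lemma 3.4]{HS11}, the inclusion $M \subset \cB_{\rho_k}$ extends to a u.c.p.\ map $\Psi_k : \B(L^2(M)) \to \cB_{\rho_k}$. The functional $T \mapsto \widetilde\varphi((\Psi_k(T))_{k \geq n})$ on $\B(L^2(M))$ is admissible, so $P$ is amenable by \cite{Co76}.

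If $G$ is amenable, every representation is weakly contained in the regular one and $L(G)$ is strongly solid. This gives the last statement. \qed

\subsection{The empirical distribution and an amenable action}

For $T \in \B(H)$, let $T_{(j)}$ denote $T$ acting on the $j$-th explicit copy of $H$ in $\cG_k = (H \otimes \cF)^{\otimes k}$, and define
\begin{equation*}
\Phi(T) = \Big(\frac1k\sum_{j=1}^k T_{(j)}\Big)_{k \geq 1} \in \cD.
\end{equation*}
These averages commute asymptotically, as in St{\o}rmer's de Finetti theorem \cite{St69}. The proof of Theorem B splits according to whether $\widetilde\varphi \circ \Phi$ vanishes on $\K(H)$.

Let $Y$ be the space of nonzero finite rank projections on $H$, with the Hilbert--Schmidt metric. The group $G$ acts on $Y$ isometrically by conjugation.

\begin{lem}\label{action}
Assume that $\pi$ has no rigid plane and that all nonzero vectors of $H_\R$ have amenable stabilizers. Let $\nu$ be a quasi-invariant probability measure on $Y$. Then there are measurable maps $\mu_n : Y \to \Prob(G)$ such that $\|\mu_n(gy) - g\mu_n(y)\|_1 \to 0$ in measure, for every $g \in G$.
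\end{lem}

\begin{proof}
By Lemma \ref{plane}(1), the stabilizer of $y \in Y$ is finite or preserves a real line, so it is amenable. On each orbit of atoms, we obtain $\mu_n$ by translating F{\o}lner sets of the stabilizer. We may therefore assume that $\nu$ has no atoms.

Let $Y^{(2)}$ be the space of pairs of distinct points of $Y$. By Lemma \ref{plane}(1), for each $p \in Y^{(2)}$ there is $\delta > 0$ such that $\{g : d(gp,p) < \delta\}$ is finite. Enumerate the balls of rational radius centered in a countable dense subset of $Y^{(2)}$. For $p \in Y^{(2)}$, some ball $U$ has the property that $\{g : g^{-1}p \in U\}$ is finite and nonempty. Let $m(p)$ be the uniform measure on this set for the first such ball. Then $m : Y^{(2)} \to \Prob(G)$ is Borel and equivariant.

It remains to attach to $y$ a second point, at random and almost equivariantly. Let $\mathcal{V} \supset Y$ be the real Hilbert space of selfadjoint Hilbert--Schmidt operators. Let $G \curvearrowright (Z, \mathbf{P})$ be the Gaussian action associated with $\mathcal{V}^{\oplus\infty}$. It carries independent isonormal processes $X_1, X_2, \dots$ indexed by $\mathcal{V}$. We choose jointly measurable versions, so that $X_i(gz, gy) = X_i(z,y)$ almost everywhere on $Z \times Y$. Let $\mathcal{P}_n(z)$ be the countable partition of $Y$ according to the values of $\lfloor 2^nX_i(z,y)\rfloor$, $i \leq n$. For $v \in \mathcal{V}$, the law of large numbers gives
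\begin{equation*}
\frac1n\sum_{i \leq n}X_i(z,y)X_i(z,v) \to \langle y, v\rangle \quad \text{almost everywhere on } Z \times Y.
\end{equation*}
So for almost every $z$, the partitions $\mathcal{P}_n(z)$ increase to the Borel $\sigma$-algebra modulo $\nu$. Put
\begin{equation*}
\kappa_n(y) = \int_Z \nu\big(\,\cdot \mid \text{the cell of } y \text{ in } \mathcal{P}_n(z)\big)\,d\mathbf{P}(z).
\end{equation*}
Fix $g \in G$ and put $f = d(g\nu)/d\nu$. By equivariance of the partitions and invariance of $\mathbf{P}$, the measure $g\kappa_n(g^{-1}y)$ is given by the same formula with $g\nu$ in place of $\nu$. Summing over cells and using martingale convergence, we get
\begin{equation*}
\int_Y\|g\kappa_n(g^{-1}y) - \kappa_n(y)\|\,d(g\nu)(y) \leq \int_Z\|f - \mathbf{E}_\nu(f \mid \mathcal{P}_n(z))\|_{L^1(\nu)}\,d\mathbf{P}(z) \to 0.
\end{equation*}
Since $\kappa_n(y) \ll \nu$ has no atoms, we can set $\mu_n(y) = \int m(y,y')\,d\kappa_n(y)(y')$.
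\end{proof}

\begin{prop}\label{tight}
Assume that $\pi$ is as in Lemma \ref{action} and that $\widetilde\varphi \circ \Phi$ does not vanish on $\K(H)$. Then $P$ has a nonzero amenable direct summand.
\end{prop}

\begin{proof}
Let $\mathcal{T} \subset \B(\cF)$ be the Cuntz--Toeplitz algebra generated by the $\ell(\xi)$. It is nuclear. Let $\mathcal{C} \subset \cD$ be the $\mathrm{C}^*$-algebra generated by $\mathcal{T}$, $\Phi(\K(H))$ and the $u_g$. Let $(\sigma, \xi_0)$ be the GNS representation of $\widetilde\varphi|_{\mathcal{C}}$, and put $\cN = \sigma(\mathcal{C})''$.

The $k$-th component of $[\Phi(T), \Phi(T')]$ has norm at most $2\|T\|\|T'\|/k$. By Lemma \ref{long}, the operators $\sigma(\Phi(T))$, $T \in \K(H)$, commute with one another. They also commute with $\sigma(\mathcal{T})$. So $\cN_0 = \sigma(\mathcal{T} \cup \Phi(\K(H)))''$ is injective, and it is normalized by the $\sigma(u_g)$.

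A character of the unital $\mathrm{C}^*$-algebra generated by $\sigma(\Phi(\K(H)))$ is determined by a positive contractive functional on $\K(H)$. We thus get a $G$-equivariant spectral measure, with values in $\cZ(\cN_0)$, on the set of positive operators of trace at most $1$. Let $z \in \cZ(\cN)$ be the spectral projection of the complement of $\{0\}$. By assumption, $z \neq 0$. Sending a nonzero positive operator to its top eigenprojection gives an equivariant normal embedding $L^\infty(Y,\nu) \subset \cZ(\cN_0)z$, for some quasi-invariant $\nu$. With $\mu_n$ as in Lemma \ref{action}, define u.c.p.\ maps on $\cN_0'z$ by
\begin{equation*}
x \mapsto \sum_{g \in G}\mu_n(\cdot)(g)\,\sigma(u_g)x\sigma(u_g)^*.
\end{equation*}
Any point-weak$^*$ cluster point of these maps is a conditional expectation onto the fixed point algebra $\cN'z$. Hence $\cN'z$ and $\cN z$ are injective.

To return to $P$, we pass to the normal part of $\sigma$ (compare \cite{BC15}). Let $C \subset M \cap \mathcal{C}$ be the $\mathrm{C}^*$-algebra generated by the $W(\xi)$ and the $u_g$. Let $e$ be the largest central projection of $\sigma(C)''$ such that $\sigma|_C(\cdot)e$ extends to a normal representation $\bar\sigma$ of $M$. Then $e \in \cN$ and $\bar\sigma(q)\xi_0 = e\xi_0 = \xi_0$. For $x \in P$, choose a bounded sequence $c_n \in C$ with $\|c_n - x\|_2 \to 0$. For $T \in \mathcal{C}$ we have $|\widetilde\varphi([c_n, T])| \leq 2\|c_n - x\|_2\|T\|$. It follows that $\langle[\bar\sigma(x), T]\xi_0, \xi_0\rangle = 0$ for all $T \in \cN$.

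Since $e\cN ez$ is injective, the morphism $M \ni x \mapsto \bar\sigma(x)z$ extends to a u.c.p.\ map $\Psi : \B(L^2(M)) \to e\cN ez$. The functional $\langle\Psi(\cdot)\xi_0, \xi_0\rangle$ is $P$-central and normal on $M$. Its value at $q$ is $\|z\xi_0\|^2$, which is nonzero because $\xi_0$ is cyclic. By \cite{Co76}, the support of its restriction to $P$ cuts out an amenable summand.
\end{proof}

\subsection{Singular distributions and central sequences}

In the remaining case we must turn a central functional into bounded elements of $M$. This will use the flip a second time, through a twisted form of the complete positivity of the maps $T \mapsto \Tr(T)1 \pm T^{t}$ (compare \cite{WH02}). Let $E_0 : L^1(\cB_0^m) \to L^1(A^m)$ be the predual of the left action $A^m \to \cB_0^m$. We use unnormalized traces on matrices.

\begin{lem}\label{flat}
For every positive $h \in L^1(\cB_0^m) \cap L^2(\cB_0^m)$, we have $\|\Sigma h\|_{\op} \leq \|E_0(h)\|_\infty$.
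\end{lem}

\begin{proof}
We may assume that $E_0(h)$ is bounded and, after truncation, that $h$ is bounded. Let $x_l \in \cH^{\oplus m}$ be the images under $h^{1/2}$ of an orthonormal basis of the right $A$-module $\cH^{\oplus m}$. Then $h = \sum_l x_l \otimes x_l^*$ and $E_0(h) = \sum_l E(x_lx_l^*)$. By (W1), the $x_l$ have entries in $M$. For columns $y, y'$ over $\cH \cap M$, Lemma \ref{crossing} gives
\begin{equation*}
|\langle(\Sigma h)y, y'\rangle| = \Big|\sum_l X(x_l^*, y, y'^*, x_l)\Big| \leq \sum_l\|x_l^* \otimes y\|_2\,\|x_l^* \otimes y'\|_2.
\end{equation*}
Since $\sum_l\|x_l^* \otimes y\|_2^2 = \langle E_0(h)y, y\rangle$, the lemma follows.
\end{proof}

\begin{prop}\label{singular}
If $\widetilde\varphi \circ \Phi$ vanishes on $\K(H)$, then $P' \cap (qMq)^\omega \not\subset M$.
\end{prop}

\begin{proof}
{\em Step 1: a central functional which is singular on $\B(H)$.} Put $\cB = \cB_\pi = \B(\cF) \ovt \cB_0$. For $1 \leq j \leq k$, write $\rho_k = \pi \otimes \rho_{k,j}$ by singling out the $j$-th copy of $H$. Applying $u_g \mapsto \rho_{k,j}(g) \otimes u_g$ to the tensor factor $A$ gives a morphism $\beta_{k,j} : \cB \to \cB_{\rho_k}$ which is the identity on $M$. Composing $\widetilde\varphi$ with $(k^{-1}\sum_j\beta_{k,j})_k$, we get an admissible functional on $\cB$ which vanishes on $\K(H)$.

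Since $M \subset \B(\cF) \ovt A$, the algebra $\cB$ contains $\B(H) \ovt M$. Let $\psi$ be the restriction of our functional to this subalgebra. Define $\Delta : M \to \B(H) \ovt M$ by $\Delta(xu_g) = \pi_g \otimes xu_g$ for $x \in \Gamma(H_\R)''$. Then $\psi$ is $\Delta(P_1)$-central, $\psi \circ \Delta = \tau(q\,\cdot)$, and $\psi$ vanishes on the algebraic tensor product $\K(H) \odot M$.

\smallskip
{\em Step 2: localization in $\cF$.} Fix a finite set $F \subset \cU(P_1)$ and $\eps > 0$, small compared with $\tau(q)$. By relative amenability \cite[Theorem 2.1]{OP10} and density, there is a vector
\begin{equation*}
\eta = \sum_{i=1}^m w_i \otimes a_i \in \cF \otimes L^2(M) = L^2(M) \otimes_A L^2(M)
\end{equation*}
with the following properties. The $w_i$ are orthonormal and lie in the algebraic Fock space. Each $a_i \in M$ has finitely many nonzero Fourier coefficients. We have $\|u\eta - \eta u\| \leq \eps$ for $u \in F$. Finally, $\langle x\eta q, \eta q\rangle = \tau(dx)$ for $x \in M$, where $d \in L^1(M)_+$ and $\|d - q\|_1 \leq \eps$.

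For $T \in \cB$, let $T_{ij} \in \cB_0 \subset \B(H) \ovt M$ be its matrix entries with respect to the $w_i$, and put
\begin{equation*}
\psi_\eta(T) = \sum_{i,j}\psi(\Delta(a_i)^*T_{ij}\Delta(a_j)).
\end{equation*}
In other words, $\psi_\eta = \psi(V^* \cdot V)$, where $V$ is the column $(\operatorname{id} \otimes \Delta)(\eta)$. For any bounded column $\eta'$ over $M$ with image $V'$, we have $\psi(V'^*V') = \|\eta'q\|^2$. Apply this to $\eta' = u\eta - \eta u$ and use the centrality of $\psi$. We get $\|\psi_\eta \circ \Ad(u) - \psi_\eta\| \leq 3\eps$ for $u \in F$. Moreover:
\begin{itemize}
\item $\psi_\eta$ is supported on the corner $\cB_0^m \subset \cB$ determined by the $w_i$;
\item $\psi_\eta$ vanishes on $\K(H)$, since the $a_i$ have finite Fourier support;
\item the restriction of $\psi_\eta$ to $A^m \subset \cB_0^m$ has the bounded density $c = (E(a_iqa_j^*))_{i,j}$, and its restriction to $M$ is $\tau(d\,\cdot)$.
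\end{itemize}

Approximate $\psi_\eta$ in the weak$^*$ topology by normal positive functionals on $\cB_0^m$. By the Hahn--Banach convexity argument, we obtain $\varrho_n \in L^1(\cB_0^m)_+$ such that
\begin{equation}\label{densities}
\limsup_n\|u\varrho_nu^* - \varrho_n\|_1 \leq 3\eps, \qquad \|E_0(\varrho_n) - c\|_1 \to 0, \qquad \Tr(\varrho_ne) \to 0,
\end{equation}
for all $u \in F$ and all finite rank projections $e \in \B(H)$. Put $C = \|c\|_\infty + 1$ and $p_n = 1_{[0,C]}(E_0(\varrho_n)) \in A^m$. The trace of $1 - p_n$ is at most $\|E_0(\varrho_n) - c\|_1$, so $\Tr(\varrho_n(1 - p_n)) \to 0$. Replacing $\varrho_n$ by $p_n\varrho_np_n$, we keep \eqref{densities} and may assume that $E_0(\varrho_n) \leq C$.

Put $h_n = \varrho_n^{1/2}$. The Powers--St{\o}rmer inequality gives $\limsup_n\|[u,h_n]\|_2 \leq \sqrt{3\eps}$ for $u \in F$. The compression of $M$ to the corner $\cB_0^m$ lies in $A^m$, so $\|xh_n\|_2^2 \to \tau(dx^*x)$ for $x \in M$.

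\smallskip
{\em Step 3: bounding the operator norm.} We have
\begin{equation*}
L^2(\cB) = L^2(M) \otimes_A \cH_2 \otimes_A L^2(M).
\end{equation*}
So $\Sigma$ defines an $M,M$-bimodular unitary on $L^2(\cB)$, which acts entrywise on $L^2(\cB_0^m) = \Mat_m(\cH_2)$. We claim that, after passing to a subsequence, there are selfadjoint $\zeta_n \in \Mat_m(\cH_2)$ such that:
\begin{enumerate}
\item[(a)] $\|\zeta_n\|_2 \geq \|q\|_2/3$ and $\sup_n\|\zeta_n\|_{\op} < \infty$;
\item[(b)] $\|[u,\zeta_n]\|_2 \leq \|[u,h_n]\|_2$ for $u \in F$, and $\|x\zeta_n\|_2 \leq \|xh_n\|_2$ for $x \in M$ and for $x \in A^m$;
\item[(c)] $\|e\zeta_n\|_2 \to 0$ for every finite rank projection $e \in \B(H)$.
\end{enumerate}
Write $h_n = \min(h_n, L) + (h_n - L)_+$. Both summands satisfy (b), because they are $1$-Lipschitz functions of $h_n$ lying between $0$ and $h_n$. If $\limsup_n\|\min(h_n,L)\|_2 > \|q\|_2/3$ for some $L$, we take $\zeta_n = \min(h_n, L)$ along a subsequence, and (c) follows from \eqref{densities}. Otherwise, there are $L_n \to \infty$ such that $\|(h_n - L_n)_+\|_2 \geq \|q\|_2/3$ for large $n$. We then take $\zeta_n = \Sigma((h_n - L_n)_+)$. It satisfies (b) since $\Sigma$ is bimodular. As $(h_n - L_n)_+ \leq \varrho_n/L_n$, Lemma \ref{flat} gives $\|\zeta_n\|_{\op} \leq C/L_n \to 0$. This yields (a) and (c).

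\smallskip
{\em Step 4: returning to $M$.} By (a), (b) and (W2), the entries $\zeta_n^{ij} \in \cH_2$ belong to $M$ and are uniformly bounded. By (c), they tend weakly to $0$. So
\begin{equation*}
y_n = \sum_{i,j}W(w_i)\,\zeta_n^{ij}\,W(w_j)^* \in M
\end{equation*}
is a bounded, weakly null sequence of selfadjoint elements. Let $\xi_n$ and $\xi_n'$ be any two of the sequences $\zeta_n^{ij}$. We claim that
\begin{equation}\label{far}
\langle a\xi_n, \xi_n'b\rangle - \langle E(a)\xi_n, \xi_n'E(b)\rangle \to 0 \qquad (a, b \in M).
\end{equation}
By uniform boundedness, we may assume that $a$ and $b$ are Wick words multiplied by group elements. By (c), all terms of the Wick formula which annihilate the first letter of $\xi_n$ tend to $0$. So $a\xi_n = a \otimes \xi_n + o(1)$. Taking adjoints, $\xi_n'b = \xi_n' \otimes b + o(1)$ as well. If $a$ has positive length, then $\langle a \otimes \xi_n, \xi_n' \otimes b\rangle \to 0$ by (c) for $\xi_n'$. If only $b$ has positive length, these two vectors have different lengths. This proves \eqref{far}.

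In $L^2(\cB)$ we have $\zeta_n = \sum_{i,j}W(w_i) \otimes \zeta_n^{ij} \otimes W(w_j)^*$. So \eqref{far} says that $\langle ay_nb, y_n\rangle - \langle a\zeta_nb, \zeta_n\rangle \to 0$ for all $a, b \in M$. Consequently, for $u \in F$ and $x \in M$,
\begin{gather*}
\liminf_n\|y_n\|_2 \geq \|q\|_2/3, \qquad \limsup_n\|[u,y_n]\|_2 \leq \sqrt{3\eps}, \\
\limsup_n\|xy_n\|_2^2 \leq \tau(dx^*x).
\end{gather*}
Put $p = q\,1_{[0,2]}(qdq)$. From $\|d - q\|_1 \leq \eps$ we get $\tau(d(1-p)) \leq 3\eps$. Replace $y_n$ by $py_np \in qMq$. Asymptotically, this changes $y_n$ by at most $2\sqrt{3\eps}$ in $\|\cdot\|_2$. After passing to a subsequence, we thus have
\begin{equation*}
\|y_n\|_2 \geq \|q\|_2/4, \qquad \|[u,y_n]\|_2 \leq 9\sqrt\eps \quad (u \in F), \qquad y_n^2 \to d_0 \text{ weakly},
\end{equation*}
with $\|d_0\|_\infty \leq 2$.

\smallskip
{\em Step 5: a bound independent of $F$ and $\eps$.} We use random sums, an idea from the appendix to \cite{Io15} by Ioana and Vaes. The sequences $(y_n)$, $([u,y_n])$ and $(y_n^2 - d_0)$ are bounded and weakly null. Passing to a subsequence, we may make each of them as close to orthogonal as we wish. We may also assume that $\sum_n|\tau(y_nx)| < \infty$ for all $x$ in a given countable $\|\cdot\|_2$-dense subset of $M$. Put $S = N^{-1/2}\sum_{n \leq N}\pm y_n$. For large $N$ and every choice of signs, we then have $\|S\|_2 \geq \|q\|_2/5$ and $\|[u,S]\|_2 \leq 10\sqrt\eps$ for $u \in F$. Also, $S$ is almost orthogonal to any prescribed finite set. Since $|\tau(y_iy_jy_iy_j)| \leq \tau(y_i^2y_j^2)$, the average of $\tau(S^4)$ over the signs is at most
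\begin{equation*}
3\,\Big\|\frac1N\sum_{n \leq N}y_n^2\Big\|_2^2 \leq 27.
\end{equation*}

Letting $F$ grow and $\eps \to 0$, we obtain selfadjoint elements $S_l \in qMq$ which tend weakly to $0$ in $L^2(M)$, commute asymptotically with $P$, and satisfy $\|S_l\|_2 \geq \|q\|_2/5$ and $\tau(S_l^4) \leq 27$. Let $f_L(t) = \max(-L, \min(t,L))$. Then $y = (f_L(S_l))_l$ belongs to $P' \cap (qMq)^\omega$, and $\|S_l - f_L(S_l)\|_2 \leq 6/L$. Hence $\|y\|_2 \geq \|q\|_2/5 - 6/L$, while $\|E_M(y)\|_2 \leq 6/L$. For large $L$, this gives $y \notin M$.
\end{proof}

\subsection{Proof of Theorem B}

Necessity is clear. Assume that $M$ is solid and that $A$ is strongly solid. As we saw in the proof of Theorem A, $\pi$ has no rigid plane. If $\Lambda < G$ fixes a nonzero vector $\xi \in H_\R$, then $L(\Lambda)$ commutes with the diffuse algebra $\{W(\xi)\}''$, so $\Lambda$ is amenable. Thus $\pi$ satisfies the assumptions of Lemma \ref{action}.

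Suppose that $M$ is not strongly solid, and take $P$ as in Corollary \ref{reduction}. Since $P$ has no amenable summand, Proposition \ref{tight} shows that $\widetilde\varphi \circ \Phi$ vanishes on $\K(H)$. By Proposition \ref{singular}, $P' \cap (qMq)^\omega \not\subset M$. This contradicts Lemma \ref{omega}. \qed

\section{New examples of strongly solid ${\rm II_1}$ factors}\label{examples}

\begin{proof}[Proof of Corollary A]
Assume that $\pi$ has no rigid plane. If $\xi \in H_\R$ is rigid, then $\pi_1\xi$ is rigid along the same sequence, so $\pi_1\xi = \pm\xi$. Hence the rigid vectors are exactly the fixed vectors of $\pi_2$. They form an invariant subspace of dimension at most one, whose orthogonal complement is mildly mixing. Conversely, every plane meets a subspace of codimension at most one nontrivially. So a representation of the stated form has no rigid plane. Now apply Theorem A.
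\end{proof}

Let $\nu$ be the law of $x = \sum_{j \geq 1}\epsilon_j3^{-j} \in \R/\Z$, where the $\epsilon_j$ are independent uniform signs. Write $\mathrm{e}(x)$ for the standard character of $\R/\Z$. The representation in Corollary B is $(\pi_nf)(x) = \mathrm{e}(nx)f(x)$, acting on the real space of all $f \in L^2(\nu)$ with $f(-x) = \overline{f(x)}$. By \cite[Remark 4.5]{HS11}, the corresponding crossed product is a ${\rm II_1}$ factor which is not an interpolated free group factor.

\begin{proof}[Proof of Corollary B]
Multiplication by $3$ acts as the shift on the signs. So for every $f \in L^2(\nu)$,
\begin{equation*}
\langle\pi_{3^k}f, f\rangle \to \|f\|^2\int \mathrm{e}(x)\,d\nu(x) = \|f\|^2\prod_{j \geq 1}\operatorname{Re}\mathrm{e}(3^{-j}).
\end{equation*}
The product is nonzero, so $\pi$ has no nonzero mixing subrepresentation.

Suppose that $f \neq 0$ is rigid along $(n_k)$. Then $\mathrm{e}(n_kx) \to 1$ in measure on $S = \{f \neq 0\}$, which we regard as a set of sign sequences. Let $T_j$ change the $j$-th sign. It preserves the measure, and the measure of $S \mathbin{\triangle} T_jS$ tends to $0$ as $j \to \infty$. Choose $j_k \to \infty$ with $1/12 \leq 2|n_k|3^{-j_k} < 1/4$. Then $|\mathrm{e}(n_kT_{j_k}x) - \mathrm{e}(n_kx)| \geq 1/2$ for every $x$, although both terms tend to $1$ in measure on $S$. This is a contradiction. So $\pi$ is mildly mixing, and Corollary A applies.
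\end{proof}

For non-abelian groups, a strongly solid crossed product can have many rigid vectors.

\begin{exam}
Let $G$ be amenable and let $\Lambda < G$ be an infinite malnormal subgroup of infinite index, such as the acting copy of $\Z$ in $\Z \wr \Z$. Let $\pi$ be the quasi-regular representation on $\ell^2_\R(G/\Lambda)$. Every basis vector is rigid. A rigid plane would give an infinite subgroup fixing two distinct cosets, which is impossible. So $\Gamma(H_\R, G, \pi)''$ is strongly solid.
\end{exam}

\begin{exam}\label{free}
Since $\F_2$ has the Haagerup property, it has a mixing orthogonal representation $\pi$ with almost invariant unit vectors $\xi_n$. These tend weakly to $0$, so $(W(\xi_n)) \in M^\omega \setminus M$, and this element commutes with $L(\F_2)$. By Lemma \ref{omega}, $M$ is not solid. Yet $L(\F_2)$ is strongly solid and $\pi$ has no nonzero rigid vector. So the assumption on $\pi$ in Theorem A cannot be removed.
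\end{exam}

\end{document}
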